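\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem,hyperref}
\setlist[enumerate,1]{label=\textnormal{(\roman*)}}
\def\E{\mathbb E}
\def\P{\mathbb P}
\def\T{\mathbb T}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title{An Exact Survival Criterion for Killed Branching Random Walks with Heavy-Tailed Displacements}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider a branching random walk with mean offspring $\mu>1$ and heavy-tailed displacement $X$, killed below a barrier $(b_n)$. For a class of tails, and for $\P(X\ge b_n)=\mu^{-n/m+o(n)}$, Samanta proved that the survival threshold is $m=4$. We give a necessary and sufficient condition for survival, valid also at the threshold. Under regularity and integrability hypotheses, the process survives if and only if some increasing sequence of times satisfies $\mu^{t_k-t_{k-1}}\P(X\ge b_{t_{k+1}}-b_{t_k})\ge1$ for all $k$. We also find the threshold whenever $-\log\P(X\ge x)$ is regularly varying with index $r\in[0,1)$, with no condition on the left tail. It equals $4$ for $r=0$ and $((1+\sqrt5)/2)^{5/2}$ for $r=1/2$. At the threshold the transition takes place in a window of relative width $1/\log^2n$, and we determine its exact constant.
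\end{abstract}

\section{Introduction}

Take a Galton--Watson tree $\T$ with root $\rho$, whose offspring variable $\xi$ has mean $\mu\in(1,\infty)$. Independently of the tree, give each vertex $v\neq\rho$ an independent copy $X_v$ of a real random variable $X$ that is unbounded above. Let $S(v)$ be the sum of these displacements on the path from $\rho$ to $v$, and let $|v|$ be the generation of $v$. A \emph{barrier} is a nondecreasing sequence $b_n\to\infty$. The vertex $v$ is \emph{alive} if $S(w)\ge b_{|w|}$ for each $w\ne\rho$ on this path. We say that the process \emph{survives} if there is an infinite ray of alive vertices with positive probability, and that it \emph{dies out} otherwise.

For light tails the relevant barriers are nearly linear. The critical slope was found by Biggins, Lubachevsky, Shwartz and Weiss \cite{BLSW}, the survival probability near that slope by Gantert, Hu and Shi \cite{GHS}, and the critical correction of order $n^{1/3}$ by Jaffuel \cite{Jaf}. For heavy tails without killing, the maximum was studied by Durrett \cite{Dur}, Gantert \cite{Gan}, and Dyszewski, Gantert and H\"ofelsauer \cite{DGH}. The existence of a ray with prescribed labels can be expressed abstractly through capacities \cite{PP}. An explicit deterministic criterion for a different property, explosion, was obtained by Amini, Devroye, Griffiths and Olver \cite{ADGO}.

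The heavy-tailed problem with killing was taken up by Samanta \cite{Sam}. Write
\[
H(x):=-\log_\mu\P(X\ge x).
\]
He considers $b_n=a(n/m)$, where $a$ is increasing and superlinear, $H(a(t))\sim t$, and $H(a(t/q)/t)\sim t/q$ for every $q>0$. The last condition excludes stretched exponential tails. He proves extinction for $m<4$, and survival for $m>4$ if $\sum_n n\P(X<-b_{n-1}/n)<\infty$. Two examples there show that both outcomes occur at $m=4$. Samanta and Roy \cite{SR} then described the maximum, the population size and the speeds of rays for $m>4$, in the same class of tails. Here we decide survival at the threshold and for much more general barriers, and we include stretched exponential tails.

We use the following assumptions, in various combinations.
\begin{description}[leftmargin=3.2em,labelwidth=2.7em]
\item[\normalfont(R)] $H$ is regularly varying at infinity with index $r\in[0,1)$.
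\item[\normalfont(S)] $H(x/H(x))\sim H(x)$ as $x\to\infty$.
\item[\normalfont(B$_m$)] $H(b_n)/n\to1/m$, where $0<m<\infty$.
\item[\normalfont(I$_p$)] $\E[\xi(\log_+\xi)^p]<\infty$ and $\E[H(X^-)^p]<\infty$, where $X^-=\max(-X,0)$.
\end{description}
Condition (S) implies (R) with $r=0$. The hypotheses of \cite{Sam} imply (B$_m$). They also imply (S): if $a(t)\le x<a(t+1)$ and $t$ is large, then $H(x)\sim t$ and $x/H(x)\ge a(t)/(2t)$. The left-tail condition of \cite{Sam} gives $\E[H(X^-)]<\infty$.

For $0<r<1$, let $q_*$ be the unique root in $(1,2)$ of $q+q^{-1/r}=2$, and put
\[
m_c(r):=\frac{q_*^2}{(q_*-1)^{1-r}},\qquad
\kappa_c(r):=\frac{r(\log q_*)^2}{2((1+r)q_*-2)}.
\]
For $r=0$ put $q_*=2$, $m_c(0)=4$ and $\kappa_c(0)=(\log2)^2/4$. Our first result contains the main theorem of \cite{Sam} and removes its left-tail condition.

\begin{theorem}\label{thm:threshold}
Assume \textnormal{(R)} and \textnormal{(B$_m$)}.
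\begin{enumerate}
\item If $m<m_c(r)$, the process dies out.
\item If $m>m_c(r)$, the process survives.
\end{enumerate}
\end{theorem}

Our main result is an exact criterion.

\begin{theorem}\label{thm:criterion}
Assume one of the following.
\begin{enumerate}[label=\textnormal{(\alph*)}]
\item \textnormal{(S)} and \textnormal{(I$_1$)} hold, $b_n/n$ is eventually nondecreasing, and for some integer $L$ we have $\liminf_n\,(H(b_{n+L})-H(b_n))>0$.
\item \textnormal{(I$_p$)} holds for some $p>0$, and for some $\delta\in(0,1)$,
\[
H(x)=h(x)+O(h(x)^{1-\delta}),\qquad H(b_n)=\gamma(n)+O(n^{1-\delta}).
\]
Here $h$ and $\gamma$ are $C^1$, $h'$ is regularly varying with index $r-1$ for some $r\in[0,1)$, and $\gamma'(t)\to1/m\in(0,\infty)$.
\end{enumerate}
Then the process survives if and only if there are positive integers $t_0<t_1<\cdots$ with
\begin{equation}\label{C}
\mu^{t_k-t_{k-1}}\,\P\big(X\ge b_{t_{k+1}}-b_{t_k}\big)\ge1\qquad\text{for all }k\ge1.\tag{C}
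\end{equation}
\end{theorem}

Case (a) requires neither smoothness of the tail nor convergence of $H(b_n)/n$. In Section~\ref{sec:examples} we show that the criterion fails if either integrability condition is omitted altogether, or if the barrier is arbitrary. The third result makes the critical case explicit.

\begin{theorem}\label{thm:window}
Assume one of the following.
\begin{enumerate}[label=\textnormal{(\alph*)}]
\item \textnormal{(S)} holds, so that $r=0$, and $b_n/n$ is eventually nondecreasing.
\item $H(x)=\lambda x^r+O(x^{r-\delta})$ for some $\lambda,\delta>0$ and $0<r<1$.
\end{enumerate}
Assume also \textnormal{(B$_m$)} with $m=m_c(r)$, and define $\kappa_n$ by
\[
H(b_n)=\frac n{m_c(r)}\Big(1+\frac{\kappa_n}{\log^2n}\Big).
\]
\begin{enumerate}
\item If $\kappa_n\le\kappa_c(r)+O(1/\log n)$ and \textnormal{(I$_p$)} holds for some $p>0$, the process survives.
\item If $\liminf_n\kappa_n>\kappa_c(r)$, the process dies out.
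\end{enumerate}
\end{theorem}

\begin{remark}\normalfont
We give two examples, both under (I$_1$).

For a regularly varying tail $\P(X\ge x)=x^{-\alpha}\ell(x)$ with $\alpha>0$, Theorem~\ref{thm:criterion}(a) covers every barrier with $\liminf b_{n+1}/b_n>1$. Take $b_n=\mu^{n/(4\alpha)}$ and $\ell(x)=\exp\{-\kappa\alpha\log x/(\log\log x)^2\}$ for large $x$. Then the process survives if and only if $\kappa\le(\log2)^2/4$. In particular, Pareto displacements survive at $m=4$. The two critical examples of \cite{Sam} lie far outside this window, with $|\kappa_n|\asymp\log^{3/2}n$.

For $\P(X\ge x)=e^{-x^r}$ and $b_n=cn^{1/r}$, the process survives if and only if $c\le(\log\mu/m_c(r))^{1/r}$. When $r=1/2$, $q_*$ is the golden ratio $\varphi$, and the condition is $c\le(\log\mu)^2/\varphi^5$.
\end{remark}

\begin{remark}\normalfont
In \cite[Section 1.1]{SR}, the paper \cite{Gan} is described as showing that, for stretched exponential tails, the sustainable speed equals the speed of the maximum. The sustainable speed is defined there as the supremum over rays of the lower limit of the normalized position. With that definition the equality cannot hold. The proof of Theorem~\ref{thm:threshold}(i) also excludes rays that lie above the barrier only from some time on, so the ratio of the two speeds is at most $m_c(r)^{-1/r}<1$. We have not compared this description with the original formulation in \cite{Gan}, and we use no result from that paper.
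\end{remark}

Think of $H(x)$ as the number of generations of growth needed to pay for a jump of size $x$. Along every ray the total cost up to time $n$ is at most $n$, apart from a small error. The main point is that this error can be removed. A small change in the jump times turns a schedule that nearly pays for itself into one with a growing surplus, and a growing surplus forces survival.

Following the record jumps along a ray, and building an embedded tree from jumps at geometric times, are ideas from \cite{Sam}. The horizon of a jump, used in Lemma~\ref{lem:records}, appears in \cite{SR}. The constant $4$ is the optimal ratio in online bidding \cite{CKNY}, and corrections of order $1/\log^2$ are known in the related problem of searching on rays \cite{LS}. The constant $\kappa_c$ comes from a discrete form of the Riccati argument for Kneser's oscillation criterion \cite{Kne}.

Sections~\ref{sec:threshold}, \ref{sec:criterion} and \ref{sec:critical} prove the three theorems in order. Four deterministic lemmas are stated where they are needed and proved in Section~\ref{sec:lemmas}. The positive constants $c,C$ may change from line to line.

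\section{Proof of Theorem \ref{thm:threshold}}\label{sec:threshold}

Assume (R), and write $m_c=m_c(r)$ and $\theta=(1-r)/3$. Fix an increasing bijection $h$ of $[0,\infty)$ that is $C^1$ for large $x$, with $h\sim H$ and $xh'(x)/h(x)\to r$. To obtain one, average $H$ twice over $[x,2x]$, rescale, add $x/(1+x)$, and modify the result near $0$. For every $\varepsilon>0$ and all large $x$,
\begin{equation}\label{potter}
(y/x)^{r-\varepsilon}\le h(y)/h(x)\le(y/x)^{r+\varepsilon}\qquad(y\ge x).
\end{equation}
For $q>1$ put
\[
f(q):=(q^{1/r}-1)^r,\qquad \psi(q):=m_c(1-1/q).
\]
When $r=0$, we read $f(q)=q$, $q^{1/r}=\infty$ and $q^{-1/r}=0$. By \eqref{potter}, if $s\to\infty$ and $h(s')/h(s)\to q\in(1,\infty)$, then
\begin{equation}\label{onejump}
s'/s\to q^{1/r}\qquad\text{and}\qquad h(s'-s)/h(s)\to f(q).
\end{equation}
The derivative of $qf(q)/(q-1)$ has the sign of $q+q^{-1/r}-2$. Hence this function has its unique minimum at $q_*$, and the minimum is $m_c$. In other words,
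\begin{equation}\label{tangent}
f\ge\psi\ \text{ with equality only at }q_*,\qquad f'(q_*)=\psi'(q_*).
\end{equation}
Finally, suppose $\liminf H(b_n)/n>0$. Apply \eqref{potter} with $\varepsilon=\theta$. Since $(1-\theta)/(r+\theta)\ge1+\theta$, we get
\begin{equation}\label{small}
h^{-1}(n^\theta)\le Cn^{-1-\theta}b_n\qquad\text{for large }n.
\end{equation}

\subsection{Proof of extinction when $m<m_c$}

Call a real sequence $(x_j)_{j\ge1}$ \emph{feasible} if there is a $C$ such that, for all large $n$, we have $x_1+\dots+x_n\ge b_n$ and
\begin{equation}\label{cost}
\sum_{j\in J}H(x_j)\le n+C(|J|+1)\log n\qquad\text{for every }J\subset\{1,\dots,n\}.
\end{equation}

\begin{lemma}\label{lem:cost}
Almost surely, the displacements along every ray satisfy \eqref{cost} for all large $n$. In particular, if the process survives, a feasible sequence exists.
\end{lemma}

\begin{proof}
For any law of $X$ we have $\P(H(X)\ge y)\le\mu^{-y}$. Fix $n$ and put $Y=(H(X)-2\log_\mu n)_+$. Then $\P(Y>y)\le n^{-2}\mu^{-y}$ for $y\ge0$, so
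\[
\E\big[\mu^{(1-1/n)Y}\big]\le1+1/n .
\]
Generation $n$ has $\mu^n$ vertices on average. By Markov's inequality, the probability that the copies of $Y$ on the path to one of them sum to more than $n+3\log_\mu n$ is at most
\[
e\,\mu^n\mu^{-(1-1/n)(n+3\log_\mu n)}=e\mu\,n^{-3(1-1/n)}.
\]
This is summable, and the Borel--Cantelli lemma gives \eqref{cost}.
\end{proof}

We next discard the small jumps.

\begin{lemma}\label{lem:big}
Assume \textnormal{(R)} and \textnormal{(B$_m$)}, and let $(x_j)$ be feasible. There are infinitely many indices $j_1<j_2<\cdots$ with $x_j>h^{-1}(j^\theta)$. With $s_i=x_{j_1}+\dots+x_{j_i}$ and $n_i=j_{i+1}-1$, we have $i=O(n_i^{1-\theta/2})$ and
\[
h(s_i)\ge(1-Cn_i^{-\theta})h(b_{n_i}),\qquad
\sum_{l\le i+1}H(x_{j_l})\le n_i+O(n_i^{1-\theta/2}).
\]
\end{lemma}

\begin{proof}
By \eqref{small}, the other jumps up to time $n$ contribute at most $Cn^{-\theta}b_n$. So there are infinitely many such indices, and $s_i\ge(1-Cn_i^{-\theta})b_{n_i}$. The bound on $h(s_i)$ follows from \eqref{potter}. Since $H(x_{j_l})\ge l^\theta/2$ for large $l$, \eqref{cost} gives
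\[
c\,i^{1+\theta}\le\sum_{l\le i+1}H(x_{j_l})\le n_i+Ci\log n_i.
\]
Hence $i=O(n_i^{1/(1+\theta)})$. The remaining bounds follow because $1/(1+\theta)<1-\theta/2$.
\end{proof}

Given a function $\beta$, a \emph{$\beta$-chain} is a sequence $0\le s_0<s_1<\cdots$ with $s_{i+1}-s_i\to\infty$ such that, for some real $G_0$,
\begin{equation}\label{chain}
G_{i+1}:=G_0+\sum_{l=1}^{i+1}h(s_l-s_{l-1})\le\beta(s_i)\qquad\text{for all large }i.
\end{equation}

\begin{lemma}\label{lem:chain}
Suppose that $\beta(x)/h(x)\to m\in(0,\infty)$ and that $(s_i)$ is a $\beta$-chain. Then $m\ge m_c$. If $m=m_c$, the ratios $q_i=h(s_{i+1})/h(s_i)$ are bounded, $q_*$ is a limit point of $(q_i)$, and the only other possible limit point is $1$.
\end{lemma}

Suppose a feasible sequence exists. By Lemma~\ref{lem:big} and $h\sim H$,
\[
\sum_{l\le i+1}h(x_{j_l})\le(1+o(1))n_i\le(m+o(1))h(s_i).
\]
Thus $(s_i)$, with $s_0=0$, is an $m'h$-chain for every $m'>m$. Lemma~\ref{lem:chain} gives $m\ge m_c$. Together with Lemma~\ref{lem:cost}, this proves Theorem~\ref{thm:threshold}(i).

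\subsection{Proof of survival when $m>m_c$}

The following lemma gives all the survival statements in the three theorems.

\begin{lemma}\label{lem:survive}
Assume \textnormal{(R)} and $\liminf H(b_n)/n>0$. Let $t_0<t_1<\cdots$ be positive integers with $t_{k+1}=O(t_k)$, and put
\[
d_k=t_k-t_{k-1},\qquad z_k=b_{t_{k+1}}-(1-t_k^{-\theta})b_{t_k}.
\]
Suppose that $H(z_k)\le d_k-\sigma_k$ for all large $k$, where for some $\eta>0$ one of the following holds:
\begin{enumerate}
\item $\sigma_k=\eta t_k$;
\item $\sigma_k=t_k^{1-\eta}$, and \textnormal{(I$_p$)} holds for some $p\le1$ with $\eta<\theta p$;
\item $\sigma_k=t_k^\eta$, and \textnormal{(S)} and \textnormal{(I$_1$)} hold.
\end{enumerate}
Then \eqref{C} has a solution and the process survives.
\end{lemma}

\begin{proof}
After finitely many terms are dropped, $(t_k)$ solves \eqref{C}. To prove survival, put $K_k=b_{t_{k-1}}/t_k^{1+\theta}$. By \eqref{small}, $H(K_k)\ge ct_k^\theta$, and so $K_k\to\infty$. Under (S) we have more. For large $k$, $K_k\ge b_{t_{k-1}}/H(b_{t_{k-1}})^2$, and iterating (S) gives $H(K_k)\ge ct_k$. Therefore $\P(X<-K_k)$ is $o(1)$, $O(t_k^{-\theta p})$ and $O(1/t_k)$ in the three cases respectively. In each case,
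\begin{equation}\label{left}
\omega_k:=\P(X\ge-K_k)^{d_k-1}=\mu^{-o(\sigma_k)}.
\end{equation}

Let $Z_d$ be the size of generation $d$ of $\T$. We claim that
\begin{equation}\label{growth}
\P\big(Z_{d_k}\ge\mu^{d_k-o(\sigma_k)}\big)\ge\mu^{-o(\sigma_k)}.
\end{equation}
In case (iii) this follows from the Kesten--Stigum theorem \cite{KS}: if $\E[\xi\log_+\xi]<\infty$, then $Z_d/\mu^d$ has an almost sure limit that is positive with positive probability. In the other cases, keep at most $R=\lceil\mu^{\sigma_k/\log\sigma_k}\rceil$ children of each vertex, and let $\mu_R=\E[\xi\wedge R]$. Then $\mu-\mu_R$ is $o(1)$ in case (i) and $O((\log R)^{-p})$ in case (ii), where $(1-\eta)p>\eta$. In both cases $d_k(\mu-\mu_R)=o(\sigma_k)$. Generation $d$ of the truncated tree has mean $\mu_R^d$ and second moment at most $CR\mu_R^{2d}$. The Paley--Zygmund inequality gives \eqref{growth}.

Call a vertex of generation $t_k$ \emph{high} if it is alive and its position is at least $b_{t_{k+1}}+d_{k+1}K_{k+1}$. Fix a high vertex of generation $t_{k-1}$. Let $N_k$ count its descendants in generation $t_k$ whose first $d_k-1$ steps from it are at least $-K_k$ and whose last step is at least $z_k$. All of these are high, because $z_k\ge b_{t_{k+1}}-b_{t_k}+d_{k+1}K_{k+1}$.

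Given the tree, the proportion of descendants that meet the condition on the first $d_k-1$ steps has mean $\omega_k$. It is therefore at least $\omega_k/2$ with probability at least $\omega_k/2$. Given these steps as well, $N_k$ is binomial with success probability at least $\mu^{\sigma_k-d_k}$. By \eqref{left}, \eqref{growth} and Chebyshev's inequality,
\[
\P\big(N_k\ge\mu^{\sigma_k/2}\big)\ge\mu^{-o(\sigma_k)}.
\]

Let $E_k$ be the event that generation $t_k$ has at least $\mu^{\sigma_k/2}$ high vertices. On $E_{k-1}$, given the process up to generation $t_{k-1}$, the probability that $E_k$ fails is at most $\exp\{-\mu^{\sigma_{k-1}/2-o(\sigma_k)}\}$. This is summable, since $\sigma_k=O(\sigma_{k-1})$ and $\sigma_k$ grows at least like a power of $k$. As $X$ is unbounded above, generation $t_{k-1}$ has a high vertex with positive probability, so $\P(E_k)>0$ for large $k$. Hence $\P(\bigcap_{k\ge k_0}E_k)>0$ for large $k_0$, and K\"onig's lemma gives an infinite alive ray.
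\end{proof}

Now let $m>m_c$, and take $t_k=\lfloor q_*^k\rfloor$ from some index on. By \eqref{onejump} and \eqref{tangent}, $z_k\sim b_{t_{k+1}}-b_{t_k}$ and
\[
H(z_k)\sim f(q_*)\,t_k/m\sim(m_c/m)\,d_k.
\]
Lemma~\ref{lem:survive}(i) applies, and Theorem~\ref{thm:threshold}(ii) follows.

\section{Proof of Theorem \ref{thm:criterion}}\label{sec:criterion}

A solution of \eqref{C} gives a feasible sequence. Take $x_{t_1}=b_{t_2}$, $x_{t_k}=b_{t_{k+1}}-b_{t_k}$ for $k\ge2$, and $x_j=0$ otherwise. For $t_k\le n<t_{k+1}$ the partial sum is $b_{t_{k+1}}\ge b_n$, and the left side of \eqref{cost} is at most $n+H(b_{t_2})+|J|H(0)$.

By Lemma~\ref{lem:cost}, survival also gives a feasible sequence. It therefore suffices to show that, if a feasible sequence exists, some $(t_k)$ satisfies the hypotheses of Lemma~\ref{lem:survive}.

\subsection{Proof in case (a)}

\begin{lemma}\label{lem:records}
Assume \textnormal{(S)}, and let $b_n/n$ be eventually nondecreasing. Let $\gamma$ be a nondecreasing sequence and $c_0>0$ a constant such that, for all large $n$ and all $n'\ge n$,
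\[
\gamma(n)\le H(b_n),\qquad \gamma(n')-\gamma(n)\ge c_0(n'-n)-C.
\]
If a feasible sequence exists, then there are integers $\tau_k$ such that, for large $k$,
\[
1+c\le\tau_{k+1}/\tau_k\le C,\qquad \gamma(\tau_{k+1})\le\tau_k-\tau_{k-1}+O(k).
\]
\end{lemma}

In case (a) the lemma applies with $\gamma(n)=H(b_n)$. Choose $\nu>1$ so close to $1$ that $\nu^k=o(\tau_k)$ and $1-1/\nu<c_0/2$. Put $t_k=\tau_k-\lfloor\nu^k\rfloor$. For large $k$,
\begin{align*}
H(z_k)\le\gamma(t_{k+1})&\le\gamma(\tau_{k+1})-c_0\nu^{k+1}+O(1)\\
&\le d_k+(1-1/\nu)\nu^k-c_0\nu^{k+1}+O(k)\le d_k-c_0\nu^k/3.
\end{align*}
Since $t_k\le C^k$, we have $c_0\nu^k/3\ge t_k^\eta$ for some $\eta>0$ and all large $k$. Thus Lemma~\ref{lem:survive}(iii) applies.

\subsection{Proof in case (b)}

By Karamata's theorem \cite{BGT}, $xh'(x)/h(x)\to r$. So (R) and (B$_m$) hold, and after a change on a bounded interval the given $h$ can serve as the function $h$ of Section~\ref{sec:threshold}. That section shows that there is no feasible sequence if $m<m_c$, and that Lemma~\ref{lem:survive} applies if $m>m_c$. We may therefore assume $m=m_c$.

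\begin{lemma}\label{lem:tight}
Let $h'$ be regularly varying with index $r-1$, and let $\beta$ be $C^1$ for large $x$, with $\beta'/h'\to m_c$. If a $\beta$-chain exists, then there is one with $h(s_{k+1})/h(s_k)\to q_*$ and
\[
h(s_{k+1}-s_k)=\beta(s_k)-\beta(s_{k-1})\qquad\text{for all large }k.
\]
\end{lemma}

Put $\beta=\gamma^{-1}\circ h$ for large $x$, so that $\beta'/h'\to m_c$. Apply Lemma~\ref{lem:big} to a feasible sequence. By H\"older's inequality,
\[
\sum_{l\le i+1}h(x_{j_l})^{1-\delta}\le(i+1)^\delta\Big(\sum_{l\le i+1}h(x_{j_l})\Big)^{1-\delta}=O\big(n_i^{1-\delta\theta/2}\big).
\]
Hence $\sum_{l\le i+1}h(x_{j_l})\le n_i+O(n_i^{1-\delta\theta/2})$. The lower bound on $h(s_i)$ gives $n_i=O(h(s_i))$ and $\beta(s_i)\ge n_i-O(n_i^{1-\delta\theta/2})$. So $(s_i)$ is a $(\beta+h^{1-\delta_1})$-chain, with $\delta_1=\delta\theta/3$.

Lemma~\ref{lem:tight}, applied to $\beta+h^{1-\delta_1}$, yields a new sequence $(s_k)$. With $w_k=h(s_k)$, it satisfies
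\begin{equation}\label{almost}
w_{k+1}/w_k\to q_*,\qquad
\Lambda(w_k,w_{k+1})=\gamma^{-1}(w_k)-\gamma^{-1}(w_{k-1})+O(w_k^{1-\delta_1}),
\end{equation}
where $\Lambda(w,w')=h(h^{-1}(w')-h^{-1}(w))$. So far (I$_p$) has not been used.

We now replace the error in \eqref{almost} by a surplus. Let $w=h(s)\to\infty$ and $w'=h(s')$, with $w'/w\to q_*$. By \eqref{onejump} and the regular variation of $h'$,
\begin{align*}
\partial_{w'}\Lambda&=h'(s'-s)/h'(s')\to(1-q_*^{-1/r})^{r-1}=f'(q_*),\\
\partial_{w}\Lambda&=-h'(s'-s)/h'(s)\to-(q_*^{1/r}-1)^{r-1}=f(q_*)-q_*f'(q_*).
\end{align*}
For $r=0$ these limits are $1$ and $0$. We may assume $p\le1$. Fix $0<\eta<\min(\delta_1,\theta p)$ and put
\[
\nu=q_*^{1-\eta/2},\qquad t_k=\lfloor\gamma^{-1}(w_k-\nu^k)\rfloor.
\]
Since $\nu^k=w_k^{1-\eta/2+o(1)}$, we have $w_k^{1-\delta_1}=o(\nu^k)$ and $h(b_{t_k})=w_k-\nu^k+o(\nu^k)$. The mean value theorem gives
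\begin{align*}
d_k&=\gamma^{-1}(w_k)-\gamma^{-1}(w_{k-1})-(\psi(\nu)+o(1))\nu^k,\\
h(b_{t_{k+1}}-b_{t_k})&=\Lambda(w_k,w_{k+1})-\big(f(q_*)+(\nu-q_*)f'(q_*)+o(1)\big)\nu^k.
\end{align*}
Also $z_k=(1+O(t_k^{-\theta}))(b_{t_{k+1}}-b_{t_k})$, so $H(z_k)=h(b_{t_{k+1}}-b_{t_k})+o(\nu^k)$. By \eqref{almost} and \eqref{tangent},
\[
d_k-H(z_k)=\big(\psi(q_*)+(\nu-q_*)\psi'(q_*)-\psi(\nu)+o(1)\big)\nu^k.
\]
The constant on the right is positive because $\psi$ is strictly concave. Hence $d_k-H(z_k)\ge t_k^{1-\eta}$ for large $k$, and Lemma~\ref{lem:survive}(ii) applies. This proves Theorem~\ref{thm:criterion}.

\section{Critical case: $m=m_c$}\label{sec:critical}

In this section, for constants $\kappa$ and $C_0$ and for large $t$, we put
\[
\gamma(t)=\frac t{m_c}\Big(1+\frac\kappa{\log^2t}+\frac{C_0}{\log^3t}\Big).
\]
For an increasing sequence $(\tau_k)$, let
\[
D_k=\tau_k-\tau_{k-1}-\gamma(\tau_k)\,f\Big(\frac{\gamma(\tau_{k+1})}{\gamma(\tau_k)}\Big).
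\]
The last term is $\gamma(\tau_{k+1})$ if $r=0$. If $h(x)=\lambda x^r$ with $r>0$, it is $\Lambda(\gamma(\tau_k),\gamma(\tau_{k+1}))$.

\begin{lemma}\label{lem:kneser}
\begin{enumerate}
\item If $\kappa=\kappa_c(r)$, there are integers $\tau_k$ with $\tau_{k+1}/\tau_k\to q_*$ and $D_k\ge\tau_k/\log^3\tau_k$ for all large $k$.
\item If $\kappa>\kappa_c(r)$, no positive sequence satisfies both $1+c\le\tau_{k+1}/\tau_k\le C$ and $D_k\ge-\tau_k/\log^3\tau_k$ for all large $k$.
\end{enumerate}
\end{lemma}

\subsection{Survival at criticality}

We prove Theorem~\ref{thm:window}(i). Take $\kappa=\kappa_c(r)$ and $C_0$ large. In case (a) we then have $H(b_n)\le\gamma(n)$ for large $n$. In case (b) we have $\lambda b_n^r\le\gamma(n)$ for large $n$, and by raising the barrier we may assume equality.

Let $t_k=\tau_k$ be given by Lemma~\ref{lem:kneser}(i). In case (a), $H(z_k)\le H(b_{t_{k+1}})\le d_k-D_k$. In case (b), $H(z_k)=d_k-D_k+O(t_k^{1-\varepsilon})$ for some $\varepsilon>0$. In both cases Lemma~\ref{lem:survive}(ii) applies.

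\subsection{Extinction at criticality}

We prove Theorem~\ref{thm:window}(ii). Take $\kappa_c(r)<\kappa<\liminf\kappa_n$ and $C_0=0$, and suppose that a feasible sequence exists.

In case (a), Lemma~\ref{lem:records} gives a sequence with $D_k\ge-O(k)$. In case (b), the sequence remains feasible for the barrier $(\gamma(n)/\lambda)^{1/r}$, which is eventually lower. Then \eqref{almost} holds with $h(x)=\lambda x^r$, and $\tau_k=\gamma^{-1}(w_k)$ has $D_k=O(\tau_k^{1-\delta_1})$. Both conclusions contradict Lemma~\ref{lem:kneser}(ii). By Lemma~\ref{lem:cost}, the process dies out.

\subsection{The role of the hypotheses}\label{sec:examples}

\paragraph{Integrability cannot be omitted.}
Let $\P(X\ge x)=1/x$ for $x\ge2$, and $b_n=\mu^{n/4}$. Then $t_k=2^k$ satisfies \eqref{C} for large $k$. Suppose that, for all large $x$, either $\E[\xi;\xi>x]$ or $\P(X<-x)$ is at least $c/\log\log x$. We show that the process dies out.

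By the Borel--Cantelli lemma, almost surely for all large $j$, the offspring numbers and displacements in generation $j$ are at most $\mu^{2j}$. Positions are then at most $\mu^{3j}$, so alive vertices of generation $j$ have displacement at least $-\mu^{3j}$. Fix $j_0$, and repeat the proof of Lemma~\ref{lem:cost} for paths with $\xi\le\mu^{2j}$ and $X\ge-\mu^{3j}$ in all generations $j\ge j_0$. Each large generation $j$ contributes an extra factor of at most $1-c/\log j$. So every infinite alive ray satisfies \eqref{cost} with an additional term $-cn/\log n$ on the right.

Now follow the proof of Lemma~\ref{lem:records} with $\gamma(n)=n/4$. There $T_k\le4(G_k-G_{k-1})$ and $j_{k+1}\asymp G_{k+1}$, so the additional term turns \eqref{horizon} into
\[
G_{k+1}\big(1+c/\log G_{k+1}\big)\le4(G_k-G_{k-1}).
\]
This contradicts Lemma~\ref{lem:kneser}(ii) with $\tau_k=G_k$ and $\kappa=1$.

\paragraph{The barrier cannot be arbitrary.}
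Take the binary tree and $\P(X\ge x)=1/x$ for $x\ge1$. Let $b_n=B_k$ for $2^{k-1}<n\le2^k$, where $B_{k+1}-B_k=2^{2^{k-1}+1}$.

Suppose $(t_j)$ solves \eqref{C}. For large $k$, let $t_j=2^k-e_k$ be its last term not exceeding $2^k$. Then \eqref{C} gives $t_j-t_{j-1}\ge2^{k-1}+1$. Hence $t_{j-1}<2^{k-1}<t_j$, so $t_{j-1}=2^{k-1}-e_{k-1}$ and $e_k\le e_{k-1}-1$. This is impossible for all large $k$, since $e_k\ge0$.

Yet the process survives. Start from an alive vertex of generation $2^{k-1}$ with position at least $B_k$. Count its descendants in generation $2^k$ that made a jump of at least $B_{k+1}-B_k$ in one of their last three steps. They are alive, with positions at least $B_{k+1}$. Their number converges in law to $P_0+2P_1+4P_2$, where the $P_i$ are independent Poisson variables with means $2^{-i-1}$. The limit has mean $3/2$, so for large $k$ these vertices dominate a supercritical Galton--Watson process.

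\section{Proof of Technical Lemmas}\label{sec:lemmas}

\subsection{Proof of Lemma \ref{lem:chain}}

Put $\chi_i=h(s_{i+1}-s_i)/h(s_i)$ and $u_i=G_i/h(s_i)$. For large $i$ we have $u_i\ge0$ and $u_i+\chi_i\le m+o(1)$. By \eqref{potter}, $q_i\le2\max(1,\chi_i)$, so all three sequences are bounded. Also by \eqref{potter}, with $v_i=(s_{i+1}-s_i)/s_i$, we have $q_i-1\le v_i$ and $\chi_i\ge\min(1,v_i^{(1+r)/2})$. Consequently,
\begin{equation}\label{waste}
\chi_i/(q_i-1)\to\infty\quad\text{along any subsequence on which }q_i\to1.
\end{equation}
Since $u_{i+1}=(u_i+\chi_i)/q_i$,
\begin{equation}\label{lyap}
u_{i+1}-u_i=(1-1/q_i)\Theta_i,\qquad\Theta_i:=\frac{\chi_i}{q_i-1}-u_i.
\end{equation}
Moreover $\sum_i(1-1/q_i)=\infty$, because $\prod_iq_i=\infty$.

Consider a subsequence on which $(q_i,u_i)\to(q,u)$. If $q=1$, then $\Theta_i\to\infty$. If $q>1$, then $\chi_i\to f(q)$ by \eqref{onejump}, and
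\[
\Theta_i\to\Big(\frac{qf(q)}{q-1}-m_c\Big)+\big(m-u-f(q)\big)+(m_c-m).
\]
The first two terms are nonnegative. If $m<m_c$, it follows that $\liminf\Theta_i>0$. Then $u_i\to\infty$ by \eqref{lyap}, a contradiction.

Let $m=m_c$. Then $\liminf\Theta_i\ge0$, and the limit above vanishes only if $q=q_*$ and $u=u_*:=m_c-f(q_*)$. Fix $\varepsilon>0$. For large $i$ we have $u_{i+1}-u_i\ge-\varepsilon$, and $\Theta_i\ge c(\varepsilon)>0$ whenever $|u_i-u_*|\ge\varepsilon$. If $u_i\ge u_*+\varepsilon$ for one large $i$, then $u_i\to\infty$, which is impossible. For the same reason $u_i$ cannot remain below $u_*-\varepsilon$. Once it has passed that level, it stays above $u_*-2\varepsilon$. Hence $u_i\to u_*$.

Now \eqref{lyap} shows that $\Theta_i\to0$ along any subsequence with $q_i\to q>1$, and so $q=q_*$. Finally, $q_i\to1$ would give $\Theta_i\to\infty$ and $u_i\to\infty$. So $q_*$ is a limit point. \qed

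\subsection{Proof of Lemma \ref{lem:records}}

Iterating (S) gives, for each fixed $K>0$,
\begin{equation}\label{iterate}
H\big(x/H(x)^K\big)\sim H(x)\sim H\big(xH(x)^K\big).
\end{equation}
For the second relation, apply the first to $y=xH(x)^K$, noting that $y/H(y)^K\le x$.

Since $H(b_n)\ge\gamma(n)\ge cn$ and $H(x)=o(x)$, a feasible sequence $(x_j)$ is unbounded above. Choose $j_1$ so that $x_{j_1}$ is positive, exceeds all earlier terms, and has $H(x_{j_1})>1$. Define recursively
\[
y_k=x_{j_k},\qquad H_k=H(y_k),\qquad j_{k+1}=\min\{j>j_k:x_j>y_kH_k^4\}.
\]
Put $G_k=H_1+\dots+H_k$, and let $T_k=\max\{t:\gamma(t)\le H_k\}$ be the horizon of the $k$th selected jump.

Let $k$ be large and $n=j_{k+1}-1$. All terms up to time $n$ are at most $y_kH_k^4$, so $b_n/H(b_n)^2\le b_n/n\le y_kH_k^4$. By \eqref{iterate},
\[
\gamma(n)\le H(b_n)\le(1+o(1))H_k.
\]
Since $\gamma(T_k+1)>H_k$, the growth condition on $\gamma$ gives
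\begin{equation}\label{overshoot}
j_{k+1}-T_k\le o(H_k).
\end{equation}
We also obtain $j_{k+1}\le CH_k$, while \eqref{cost} gives $H_k\le2j_k$. Therefore
\[
H_k\asymp j_k\asymp j_{k+1}\asymp H_{k+1},\qquad \log j_k=O(k).
\]
We claim that
\begin{equation}\label{horizon}
G_{k+1}\le T_k+O(k^2).
\end{equation}

Suppose first that $x_j\le y_k/H_k^3$ for every $j\le n$ other than $j_k$. Then $b_n\le y_k(1+n/H_k^3)\le y_k\,n/(n-1)$. As $b_n/n$ is nondecreasing, $b_{n-1}\le y_k$. Thus $\gamma(n-1)\le H_k$ and $j_{k+1}\le T_k+2$. Now \eqref{horizon} follows from \eqref{cost} at time $j_{k+1}$, with $J=\{j_1,\dots,j_{k+1}\}$.

Otherwise $x_j>y_k/H_k^3$ for some $j\le n$ other than $j_k$. This index is not in $J$, because $y_{k-1}<y_k/H_{k-1}^4\le y_k/H_k^3$. By \eqref{iterate} and \eqref{overshoot}, $H(x_j)\ge(1-o(1))H_k\ge j_{k+1}-T_k$. Applying \eqref{cost} to $J\cup\{j\}$ gives \eqref{horizon} again.

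Next, $H_i\ge cj_i\ge ci$, so \eqref{cost} gives $ck^2\le G_k\le j_k+Ck\log j_k$. Hence $k=O(\sqrt{j_k})$ and $G_k\le2j_k\le CH_k$. As $H_{k+1}\asymp H_k$, it follows that $1+c\le G_{k+1}/G_k\le C$.

Finally, put $\tau_k=\lfloor G_k-C'k^2\rfloor$, with $C'$ so large that $\tau_{k+1}\le T_k$ for large $k$. Then $\tau_k\sim G_k$, and
\[
\gamma(\tau_{k+1})\le H_k=G_k-G_{k-1}=\tau_k-\tau_{k-1}+O(k).\tag*{\qed}
\]

\subsection{Proof of Lemma \ref{lem:tight}}

We first remove the short steps of the chain, and then choose a minimal chain. Put $\bar q=(1+q_*)/2$. Call the step from $s_i$ to $s_{i+1}$ \emph{long} if $q_i\ge\bar q$, and \emph{short} otherwise. By Lemma~\ref{lem:chain} there are infinitely many long steps. Moreover $q_i\to q_*$ along the long steps, and $q_i\to1$ along the short ones.

Let the $k$th long step go from $s_k^-$ to $s_k^+$, and put
\[
\Delta_k=h(s_{k+1}^-)-h(s_k^+)\ge0,\qquad z=s_{k+1}^+-s_{k+1}^-.
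\]
Let $c_k$ be the sum of $h(s_{i+1}-s_i)$ over the short steps between $s_k^+$ and $s_{k+1}^-$. By \eqref{waste}, for any fixed $M$ we have $c_k\ge M\Delta_k$ for large $k$.

By \eqref{onejump}, $z\ge cs_{k+1}^-$. Since $h'$ is regularly varying with negative index, Potter's bounds \cite{BGT} give $h'(z+x)\le Ch'(s_k^++x)$ for $x\ge0$. Integrating over $0\le x\le s_{k+1}^--s_k^+$ gives $h(s_{k+1}^+-s_k^+)-h(z)\le C\Delta_k$. Also $0\le\beta(s_{k+1}^-)-\beta(s_k^+)\le C\Delta_k$. Therefore, for large $k$,
\begin{equation}\label{merge}
h(s_{k+1}^+-s_k^+)\le c_k+h(z)-\big(\beta(s_{k+1}^-)-\beta(s_k^+)\big).
\end{equation}

Let $\Gamma_k$ be the value of $G_i$ when $s_i=s_k^+$. Then $\Gamma_{k+1}=\Gamma_k+c_k+h(z)\le\beta(s_{k+1}^-)$. Starting from $\Gamma'_{k_0}=\Gamma_{k_0}$ with $k_0$ large, define $\Gamma'_{k+1}=\Gamma'_k+h(s_{k+1}^+-s_k^+)$. By \eqref{merge} and induction, $\Gamma_k'\le\Gamma_k$ and $\Gamma'_{k+1}\le\beta(s_k^+)$. So $(s_k^+)_{k\ge k_0}$ is a $\beta$-chain with only long steps.

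Relabel this chain, and keep its $s_0$ and $G_0$ fixed. Let $\mathcal K$ be the set of all sequences $(s_i)_{i\ge1}$ with
\[
G_{i+1}\le\beta(s_i)\quad\text{and}\quad h(s_{i+1})\ge\bar q\,h(s_i)\qquad\text{for every }i\ge0.
\]
This set is nonempty and closed in the product topology. Each coordinate is bounded on it, by induction, so it is compact. Its elements are $\beta$-chains, since $s_{i+1}\ge\bar qs_i$ by \eqref{potter}.

Choose an element of $\mathcal K$ that minimizes $\sum_i2^{-i}\arctan s_i$. By Lemma~\ref{lem:chain} it has $q_i\to q_*$. So, for large $i$, the constraints on the ratios are strict. By \eqref{onejump}, $(s_{i+1}-s_i)/(s_i-s_{i-1})\to q_*^{1/r}\in(1,\infty]$, and hence $h'(s_{i+1}-s_i)<h'(s_i-s_{i-1})$ for large $i$. For such $i$, lowering $s_i$ slightly lowers $G_j$ for every $j\ge i$. If $G_{i+1}<\beta(s_i)$, the new sequence is still in $\mathcal K$, contrary to minimality. Thus $G_{i+1}=\beta(s_i)$ for all large $i$. Subtracting consecutive equalities proves the lemma. \qed

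\subsection{Proof of Lemma \ref{lem:kneser}}

Write $q_k=\tau_{k+1}/\tau_k=q_*+\varepsilon_k$ and $\ell_k=\log\tau_k$. If $q_k$ stays in a compact subset of $(1,\infty)$, then $\gamma(\tau_{k+1})/\gamma(\tau_k)=q_k+O(\ell_k^{-3})$. Hence
\begin{equation}\label{expand}
m_cD_k/\tau_k=\psi(q_{k-1})-\psi(q_k)-(f-\psi)(q_k)-\kappa f(q_k)\ell_k^{-2}+O(\ell_k^{-3}).
\end{equation}
Define
\[
A=\frac{(f-\psi)''(q_*)}{2\psi'(q_*)},\qquad B=\frac{f(q_*)}{\psi'(q_*)}=q_*(q_*-1).
\]
For $r=0$ we have $AB=1$. For $r>0$, differentiating $f'(q)=(1-q^{-1/r})^{r-1}$ and using $q_*^{-1/r}=2-q_*$ gives
\[
AB=q_*-1-\frac{(1-r)(2-q_*)}{2r}=\frac{(1+r)q_*-2}{2r}.
\]
This is positive, because the strictly convex function $q+q^{-1/r}-2$ has positive derivative at its larger root $q_*$. In both cases $\kappa_c(r)=(\log q_*)^2/(4AB)$.

(i) Let
\[
\omega(\ell)=\frac1{2\ell}+\frac1{2\ell\log\ell},\qquad\text{so that}\qquad
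-\omega'-\omega^2=\frac1{4\ell^2}+\frac1{4\ell^2\log^2\ell}.
\]
Start from a large $\tau_0$, and define real numbers $\tau_k$ recursively by $\varepsilon_k=\omega(\ell_k)(\log q_*)/A$. Then $\ell_k-\ell_{k-1}=\log q_*+O(1/\ell_k)$, and
\[
\varepsilon_{k-1}-\varepsilon_k=-\omega'(\ell_k)(\log q_*)^2/A+O(\ell_k^{-3}).
\]
By Taylor's formula, the right side of \eqref{expand} equals
\[
\psi'(q_*)\big(\varepsilon_{k-1}-\varepsilon_k-A\varepsilon_k^2-\kappa_cB\ell_k^{-2}\big)+O(\ell_k^{-3})
=\frac{\psi'(q_*)(\log q_*)^2}{4A\,\ell_k^2\log^2\ell_k}+O(\ell_k^{-3}).
\]
Thus $D_k\ell_k^3/\tau_k\to\infty$. Rounding each $\tau_k$ down to an integer changes $D_k$ by $O(1)$, which proves (i).

(ii) Suppose that such a sequence exists. By \eqref{expand},
\[
\psi(q_{k-1})-\psi(q_k)\ge(f-\psi)(q_k)+(\kappa-o(1))f(q_k)\ell_k^{-2}.
\]
The right side is eventually positive, so $q_k$ eventually decreases, to a limit $q>1$ with $f(q)=\psi(q)$. By \eqref{tangent}, $q=q_*$. Hence $\varepsilon_k\downarrow0$ and $\ell_k\sim k\log q_*$, and
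\begin{equation}\label{riccati}
\varepsilon_{k-1}-\varepsilon_k\ge(1-o(1))\Big(A\varepsilon_k^2+\frac{\kappa B}{k^2(\log q_*)^2}\Big).
\end{equation}
The first term on the right shows that $1/\varepsilon_k-1/\varepsilon_{k-1}\ge c$ for large $k$. So $\zeta=\liminf k\varepsilon_k$ is finite. Sum \eqref{riccati} over the indices greater than $k$, multiply by $k$, and let $k\to\infty$. This gives
\[
\zeta\ge A\zeta^2+\kappa B/(\log q_*)^2.
\]
The quadratic inequality has a real solution only if $4AB\kappa\le(\log q_*)^2$, that is, only if $\kappa\le\kappa_c(r)$. This is a contradiction. \qed

\section{Discussion}

For stretched exponential tails we have proved \eqref{C} only for barriers whose cost $H(b_n)$ is asymptotically linear and smooth up to a power error. We do not know how far it extends to the general barriers of Theorem~\ref{thm:criterion}(a). The boundary index $r=1$ is also not covered. Finally, Section~\ref{sec:examples} shows that the mean $\mu$ does not determine critical survival when $\xi$ has no logarithmic moment of the kind in (I$_p$). It is natural to ask whether an exact criterion then holds with $\mu^{t_k-t_{k-1}}$ replaced by the Seneta--Heyde norming of the tree.

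\end{document}
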